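\documentclass[acmlarge,nonacm]{acmart}

\setcopyright{none}
\usepackage{mathpartir}
\usepackage{stmaryrd}
\usepackage{enumitem}
\allowdisplaybreaks

\newcommand{\Nat}{\mathtt{Nat}}
\newcommand{\ze}{\mathsf{zero}}
\newcommand{\su}[1]{\mathsf{succ}\,#1}
\newcommand{\bx}[1]{\mathtt{box}\,#1}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\cas}{\mathsf{case}}
\newcommand{\cont}[2]{\square(#1 \vdash #2)}
\newcommand{\id}{\mathsf{id}}
\newcommand{\wk}{\mathsf{wk}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\nbe}{\mathsf{nbe}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\intp}[1]{\llbracket #1 \rrbracket}
\newcommand{\reify}{{\downarrow}}
\newcommand{\reflect}{{\uparrow}}
\newcommand{\To}{\Longrightarrow}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\rb}{\Downarrow}
\newcommand{\rbn}{\mathrel{\Downarrow^{\mathsf{ne}}}}
\newcommand{\sep}{\;|\;}
\newcommand{\PL}{\mathcal{L}}
\newcommand{\PM}{\mathcal{M}}

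\begin{document}

\title{One Logical Relation for Layered Modal Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that normalization by evaluation is complete and sound for Hu
  and Pientka's layered modal type theory with pattern matching on code. Both
  properties come from one logical relation, with no naturality or substitution lemma
  for evaluation.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of \citet{dp01}, the modality $\square$ of $S4$ has served as a type of
code, and the contextual types of \citet{npp08} allow this code to be open.
Moebius~\citep{jang22} adds pattern matching on code, but has no normalization proof.
\citet{hp23,hp24} obtain pattern matching and normalization together by using two
layers. Layer $0$ holds inert code of a simply typed language. Layer $1$ computes, and
can build, run and inspect code. Their main theorem says that an algorithm $\nbe$ for
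normalization by evaluation (NbE) is complete and sound:
\[
  t \approx t' \ \text{ implies }\ \nbe(t) = \nbe(t'),
  \qquad\qquad t \approx \nbe(t).
\]
The proof in \citep{hp23} consists of two separate developments:
\begin{enumerate}
\item For completeness, equivalent terms are shown to have equal values. This rests on
  a series of inductions over evaluation, which show that it is natural, that it
  commutes with local substitutions at each layer and with global substitutions, and
  that its two layers agree.
\item For soundness, there is a gluing model for each layer. Since a pattern can
  extract any part of a piece of code, the model also stores semantic information
  about all these parts, in an inductively defined judgment.
\end{enumerate}
The later report~\citep{delam} treats a variant of the theory by reducibility, but it
verifies a conversion checker and not $\nbe$. For Martin-L\"of type theory,
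\citet{hu26} also uses two models, and identifies the commutation of evaluation with
substitution as the complication in the completeness proof. \citet{ak17} need only one
logical predicate, but they work with terms modulo conversion, so each of their
constructions must respect conversion.

In this report, we prove both halves of the theorem, for the same algorithm and the full
theory, from one relation between terms and values. There are three ideas:
\begin{enumerate}
\item At base types, a term $t$ is related to $w$ when a deterministic strategy
  normalizes $t$ to $w$, written $t \rb w$. The single statement that $t \approx t'$
  implies $t \rb \nbe(t')$ then contains soundness and completeness.
\item To validate $t \approx t'$, we relate the \emph{syntax} of $t$ to the
  \emph{value} of $t'$. A $\beta$ rule is then a reduction step on the syntactic side,
  and we never prove an equation between function values. Symmetry and transitivity
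  follow because the relation is closed under zigzags.
\item Code carries no semantic information. We first prove that \emph{all} code is
  related to its value, and use this fact whenever some code is run.
\end{enumerate}
The inductions over evaluation in the first development disappear, as do the second
gluing model and the inductive judgment. In exchange, we define $\rb$ and check two
lemmas about its rules.

The ingredients have a history. The algorithm descends from \citet{bs91} and
\citet{ahs95}. Relating a term to its NbE value through head reduction is, in essence,
the realizability reading of Tait's method~\citep{tait67} due to \citet{berger93} and
\citet{bbls06}. Proving completeness by a Kripke relation over weak head reduction goes
back to \citet{coquand91}; see also \citet{hp05} and \citet{crary05}. Zigzag-closed
relations are the difunctional relations of \citet{riguet48}, and \citet{kd13} use them
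to obtain symmetry and transitivity in a model of parametricity. Our contribution is to
combine these ideas into one argument for the layered theory. From \citep{hp23} we take
only definitions, which Sec.~\ref{sec:syntax} and~\ref{sec:model} recall. The proof is
in Sec.~\ref{sec:readback} and~\ref{sec:proof}.

\section{Layered Contextual Modal Type Theory}\label{sec:syntax}

In this section, we recall the largest system of \citep[Sec.~4 and~6]{hp23}. It has
contextual types, $\mathtt{letbox}$, pattern matching and a recursor. We write the last
three in a common notation, so that they can share one case in each proof.

\subsection{Syntax and Typing Judgments}

The types are
\begin{align*}
  A, B &:= \Nat \sep A \to B \tag{Core types} \\
  S, T &:= \Nat \sep \cont\Delta A \sep S \to T \tag{Types}
\end{align*}
We call $\Nat$ and $\cont\Delta A$ \emph{base types}. A local context $\Gamma$ lists
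bindings $x : T$, and $\Delta$ stands for a local context of core types. A global
context $\Psi$ lists bindings $u : (\Delta \vdash A)$. We use $V$ and $W$ for dual
contexts $\Psi;\Gamma$. For a list $\Xi$ of bindings, $W,\Xi$ appends each binding to
the appropriate side. Variables are de Bruijn indices, displayed as names, and bound
names are always fresh.

The judgment $W \vdash_i t : T$ has the following rules, where $W = \Psi;\Gamma$. At
layer $i = 0$, all types must be core, including those in $\Gamma$. The premise
$W \vdash_i \delta : \Delta$ says that $\delta$ gives a term $W \vdash_i \delta(x) : B$
for each $x : B$ in $\Delta$.
\begin{mathpar}
  \inferrule{x : T \in \Gamma}{W \vdash_i x : T}

  \inferrule{u : (\Delta \vdash A) \in \Psi \\ W \vdash_i \delta : \Delta}
  {W \vdash_i u^\delta : A}

  \inferrule{ }{W \vdash_i \ze : \Nat}

  \inferrule{W \vdash_i n : \Nat}{W \vdash_i \su n : \Nat}

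  \inferrule{W, x : S \vdash_i t : T}{W \vdash_i \lambda x.t : S \to T}

  \inferrule{W \vdash_i t : S \to T \\ W \vdash_i s : S}{W \vdash_i t\ s : T}

  \inferrule{\Psi;\Delta \vdash_0 c : A}{W \vdash_1 \bx c : \cont\Delta A}

  \inferrule{W \vdash_i s : T \\ W, x : \Nat, y : T \vdash_i r : T \\
    W \vdash_i n : \Nat}
  {W \vdash_i \rec(s, x\,y.r) \cdot n : T}

  \inferrule{W, \Xi_p \vdash_1 t_p : T \text{ for all } p \in P \\
    W \vdash_1 n : \cont\Delta A}
  {W \vdash_1 \cas_P(t_p)_{p} \cdot n : T}
\end{mathpar}
A term of layer $0$ is called \emph{code}, and is also a term of layer $1$. We
abbreviate $u^\id$ to $u$. An \emph{eliminator} $K$ is either $\rec(s, x\,y.r)$ or
$\cas_P(t_p)_p$, and its \emph{bodies} are $s$ and $r$, or the $t_p$.

In the last rule, $P$ is a set of \emph{patterns}. A pattern $p$ is code
$\Xi_p;\Delta \vdash_0 p : A$, where the global context $\Xi_p$ lists its pattern
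variables. There are two choices of $P$. The set $\PL$ contains just the pattern
$u$, with $u : (\Delta \vdash A)$, and $\cas_\PL(t) \cdot n$ is
$\mathtt{letbox}\ u \leftarrow n\ \mathtt{in}\ t$. The set $\PM$ gives
$\mathsf{match}$, and contains the covering patterns:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
  p & \Xi_p & \text{present} \\ \hline
  x & \cdot & \text{for each } x : A \in \Delta \\
  \ze & \cdot & \text{if } A = \Nat \\
  \su u & u : (\Delta \vdash \Nat) & \text{if } A = \Nat \\
  \lambda x.u & u : (\Delta, x : A_1 \vdash A_2) & \text{if } A = A_1 \to A_2 \\
  u\ u' & u : (\Delta \vdash B \to A),\ u' : (\Delta \vdash B)
    & \text{for each core } B \\
  \rec(u, x\,y.u') \cdot u''
    & u : (\Delta \vdash A),\ u' : (\Delta, x : \Nat, y : A \vdash A),\
      u'' : (\Delta \vdash \Nat) & \text{always}
\end{array}
\]
The subscript $P$ may also record the order of the branches, which plays no role.

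We identify a term with its typing derivation, since evaluation in \citep{hp23} is
defined on derivations.\footnote{The theorem has to be read in this way. Normalizing
  $(\mathtt{letbox}\ u \leftarrow z\ \mathtt{in}\ \lambda f.\ze)\ (\lambda x.x)$, for a
  variable $z$, turns the argument into $\lambda x.x$ or $\lambda x.\lambda y.x\ y$,
  depending on the type at which it was derived.}
The application branch is typed there once for every core $B$, and its normal form can
depend on $B$ through $\eta$-expansion. This is why $\PM$ has one application pattern
for each $B$; a branch written with a single body is a special case. Terms are thus
well-founded trees that may branch infinitely, and our inductions are over these trees.

\subsection{Simultaneous Substitutions}

A local substitution $\delta$ maps local variables to terms. A global substitution
$\sigma$ maps each $u : (\Delta \vdash A)$ to code of type $A$ with local context
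$\Delta$. They act by
\begin{align*}
  x[\delta] &:= \delta(x) & u^{\delta_0}[\delta] &:= u^{\delta_0[\delta]}
  & (\bx c)[\delta] &:= \bx c \\
  x[\sigma] &:= x & u^{\delta_0}[\sigma] &:= \sigma(u)[\delta_0[\sigma]]
  & (\bx c)[\sigma] &:= \bx{(c[\sigma])}
\end{align*}
They commute with the other term formers, and act entrywise on substitutions.

\begin{lemma}[Substitution]\label{lem:subst}
  Substitutions preserve types. Code remains code under $\sigma$, and under $\delta$
  if $\delta$ consists of code. Identity substitutions act trivially, and
  \[
    t[\delta][\delta'] = t[\delta[\delta']], \qquad
    t[\delta][\sigma] = t[\sigma][\delta[\sigma]], \qquad
    t[\sigma][\sigma'] = t[\sigma[\sigma']].
  \]
\end{lemma}
\begin{proof}
  Each claim is an induction on $t$, with local substitutions treated before global
  ones. A bound variable is mapped to itself, so binders follow from the induction
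  hypothesis (IH). Only $u^{\delta_0}$ under a global substitution needs more than the
  definitions and IH. Its typing follows from IH and the claim for local
  substitutions. The second equation uses the first, and the third uses the second:
  \begin{align*}
    u^{\delta_0}[\delta][\sigma]
    &= \sigma(u)[\delta_0[\sigma][\delta[\sigma]]]
      = \sigma(u)[\delta_0[\sigma]][\delta[\sigma]]
      = u^{\delta_0}[\sigma][\delta[\sigma]], \\
    u^{\delta_0}[\sigma][\sigma']
    &= \sigma(u)[\sigma'][\delta_0[\sigma][\sigma']]
      = \sigma(u)[\sigma'][\delta_0[\sigma[\sigma']]]
      = u^{\delta_0}[\sigma[\sigma']]. \qedhere
  \end{align*}
\end{proof}

A pair $\xi = (\sigma;\delta) : W \To V$ takes terms over $V$ to terms over $W$ by
$t[\xi] := t[\sigma][\delta]$. By the lemma, $t[\xi][\xi'] = t[\xi[\xi']]$, where
global entries are acted on by the global part of $\xi'$ only. A \emph{weakening} $\pi$
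is a substitution given by order-preserving embeddings of variables, and $\wk$ is the
weakening that skips one new binding. Under bindings $\Xi$, the substitution $\xi$ acts
as $\xi^\Xi : W,\Xi \To V,\Xi$, which is built one binding at a time:
\[
  \xi^{x : T} := (\xi[\wk], x/x), \qquad\qquad
  \xi^{u : (\Delta \vdash A)} := (\xi[\wk], u/u).
\]
If $\zeta$ instantiates only the variables in $\Xi$, we write $t[\zeta]$ for
$t[\id,\zeta]$. For $\zeta$ over $W$ and over $V$, respectively, composition gives
\begin{equation}\label{eq:inst}
  t[\xi^\Xi][\zeta] = t[\xi,\zeta], \qquad\qquad t[\zeta][\xi] = t[\xi,\zeta[\xi]].
\end{equation}

\subsection{Neutral Forms and Equivalence Rules}

Consider code $c$ of the type and local context for which $P$ is formed. Inspecting the
last rule of $c$ shows that $c = p[\kappa]$ for at most one $p \in P$ and one global
substitution $\kappa$ for $\Xi_p$. If there is none, we say that $\bx c$ \emph{blocks}
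the eliminators $\cas_P(t_p)_p$. This happens exactly when $P = \PM$ and $c$ has the
form $u^\delta$. Nothing blocks $\rec$. Normal and neutral forms are
\begin{align*}
  w &:= v \sep \ze \sep \su w \sep \bx c \sep \lambda x.w \tag{Normal forms} \\
  v &:= x \sep u^\theta \sep v\ w \sep N \cdot v \sep N \cdot \bx c
      \tag{Neutral forms}
\end{align*}
where the entries of $\theta$ and the bodies of the eliminator $N$ are normal, and
$\bx c$ blocks $N$ in the last form.

The $\beta$ rules are
\begin{align*}
  (\lambda x.t)\ s &\triangleright t[s/x]
  & \cas_P(t_p)_p \cdot \bx{(p[\kappa])} &\triangleright t_p[\kappa] \\
  K \cdot \ze &\triangleright s
  & K \cdot \su n &\triangleright r[n/x, (K \cdot n)/y]
\end{align*}
with $K = \rec(s, x\,y.r)$ in the second line. The equivalence $t \approx t'$, on terms
of layer $1$ with the same context and type, is the least equivalence relation that
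contains $\triangleright$ and the $\eta$ rule $t \approx \lambda x.t[\wk]\ x$, and is a
\emph{congruence}. That is, it relates two terms with the same former whenever it
relates their immediate subterms. The immediate subterms of $u^\delta$ are the entries
of $\delta$, and those of $K \cdot n$ are $n$ and the bodies of $K$. The term $\bx c$
has none, and $c$ counts as part of the former. This reflects that layer $0$ has no
$\beta$ or $\eta$ rules, so its equivalence is equality.

\section{Presheaf Model and Normalization by Evaluation}\label{sec:model}

We now recall the algorithm of \citep[Sec.~3, 5 and~6]{hp23} and state the target
theorems. For a base type $T$, the set $\intp T_W$ consists of the normal forms of type
$T$ over $W$, on which weakenings act as on terms. An element $f$ of
$\intp{S \to T}_W$ is any function that takes a weakening $\pi : W' \To W$ and
$b \in \intp S_{W'}$ to $f(\pi,b) \in \intp T_{W'}$. We set
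$f[\pi](\pi',b) := f(\pi[\pi'],b)$. Reification $\reify$ takes values to normal forms,
and reflection $\reflect$ takes neutral forms to values. Both are the identity at base
types, and at function types
\[
  \reify f := \lambda x.\reify(f(\wk, \reflect x)), \qquad\qquad
  (\reflect v)(\pi,b) := \reflect(v[\pi]\ (\reify b)).
\]

An \emph{environment} $e = (\sigma;\rho)$ for $V$ over $W$ consists of a global
substitution $\sigma$ between their global contexts and a value
$\rho(x) \in \intp T_W$ for each $x : T$ in $V$. Every environment is \emph{of layer
$1$}, and it is also \emph{of layer $0$} if $\sigma$ is a weakening. Weakenings act
entrywise, and preserve these layers. As for substitutions, $e^\Xi$ is built one
binding at a time:
\[
  e^{x : T} := (e[\wk], \reflect x/x), \qquad\qquad
  e^{u : (\Delta \vdash A)} := (e[\wk], u/u).
\]
For $V \vdash_i t : T$ and $e = (\sigma;\rho)$ of layer $i$, the value
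$\intp t^i e \in \intp T_W$ is defined by
\begin{align*}
  \intp x^i e &:= \rho(x)
  & \intp{\lambda x.t}^i e &:= (\pi,b) \mapsto \intp t^i (e[\pi], b/x) \\
  \intp\ze^i e &:= \ze
  & \intp{t\ s}^i e &:= (\intp t^i e)(\id, \intp s^i e) \\
  \intp{\su n}^i e &:= \su{(\intp n^i e)}
  & \intp{u^\delta}^0 e &:= \reflect\big(u_0^{\,\reify(\intp\delta^0 e)}\big)
    \quad\text{where } u_0 = \sigma(u) \\
  \intp{\bx c}^1 e &:= \bx{(c[\sigma])}
  & \intp{u^\delta}^1 e &:= \intp{\sigma(u)}^0 (\id; \intp\delta^1 e) \\
  \intp{K \cdot n}^i e &:= \elim^i(K, e, \intp n^i e)
\end{align*}
where evaluation and reification act entrywise on $\delta$ and its value. The function
$\elim$ is given by
\begin{align*}
  \elim^i(K, e, \ze) &:= \intp s^i e && \text{if } K = \rec(s, x\,y.r) \\
  \elim^i(K, e, \su w) &:= \intp r^i (e, w/x, \elim^i(K,e,w)/y)
    && \text{if } K = \rec(s, x\,y.r) \\
  \elim^1(K, e, \bx{(p[\kappa])}) &:= \intp{t_p}^1 (e,\kappa)
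    && \text{if } K = \cas_P(t_p)_p \text{ and } p \in P \\
  \elim^i(K, e, a) &:= \reflect(\nf^i(K,e) \cdot a)
    && \text{if $a$ is neutral or blocks $K$}
\end{align*}
Here $\nf^i(K,e)$ replaces each body $t$ of $K$, lying under bindings $\Xi$, by
\[
  \nf^i_\Xi(t,e) := \reify(\intp t^i e^\Xi).
\]
The four clauses are exhaustive and disjoint. Together they are the clauses for
$\mathtt{letbox}$ and the functions $\mathsf{match}$, $\mathsf{nfbranch}$ and $\rec$ of
\citep{hp23}. Evaluation is total, by recursion on the layer, then on the term, and in
$\elim$ on the last argument.

\begin{definition}
  Let $\emptyset$ be the empty environment over the empty dual context, and read $W$ as
  a list of bindings, global ones first. Then $\emptyset^W$ is the identity environment
  of $W$. For $W \vdash_1 t : T$, we define
  \[
    \nbe(t) := \reify(\intp t^1 \emptyset^W) = \nf^1_W(t,\emptyset).
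  \]
\end{definition}

\begin{theorem}[Completeness]\label{thm:compl}
  If $t \approx t'$, then $\nbe(t) = \nbe(t')$.
\end{theorem}
\begin{theorem}[Soundness]\label{thm:sound}
  If $W \vdash_1 t : T$, then $t \approx \nbe(t)$.
\end{theorem}

\section{Head Reduction and Readback}\label{sec:readback}

This section defines the strategy against which we compare $\nbe$. All terms are at
layer $1$. \emph{Head reduction} $\step$ is the least relation that contains
$\triangleright$ and such that $t \step t'$ implies $t\ s \step t'\ s$ and
$K \cdot t \step K \cdot t'$. The \emph{readback} relations $t \rb w$ and $t \rbn v$
are defined by the rules below. They extend entrywise to local substitutions, and body
by body to eliminators.
\begin{mathpar}
  \inferrule*[right=Fun]{t \text{ of function type} \\ t[\wk]\ x \rb w}
  {t \rb \lambda x.w}

  \inferrule*[right=Step]{t \text{ of base type} \\ t \step t' \\ t' \rb w}{t \rb w}

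  \inferrule*[right=Ne]{t \text{ of base type} \\ t \rbn v}{t \rb v}

  \inferrule{ }{\ze \rb \ze}

  \inferrule{n \rb w}{\su n \rb \su w}

  \inferrule{ }{\bx c \rb \bx c}
  \\
  \inferrule{ }{x \rbn x}

  \inferrule{\delta \rb \theta}{u^\delta \rbn u^\theta}

  \inferrule{t \rbn v \\ s \rb w}{t\ s \rbn v\ w}

  \inferrule{K \rb N \\ n \rbn v}{K \cdot n \rbn N \cdot v}

  \inferrule{K \rb N \\ n \text{ blocks } K}{K \cdot n \rbn N \cdot n}
\end{mathpar}
The outputs of $\rb$ are normal and those of $\rbn$ are neutral. We do not need to
prove separately that every term has a readback.

\begin{lemma}\label{lem:stable}
  Let $\xi$ be a substitution and $\pi$ a weakening.
  \begin{enumerate}
  \item If $t \step t'$, then $t \approx t'$ and $t[\xi] \step t'[\xi]$.
  \item If $t \rb w$, then $t \approx w$ and $t[\pi] \rb w[\pi]$. The same holds for
    $\rbn$.
  \end{enumerate}
\end{lemma}
\begin{proof}
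  Both parts are inductions on the derivation. In (1), the $\beta$ rules are stable
  under $\xi = (\sigma;\delta)$ by~\eqref{eq:inst} and
  $p[\kappa][\sigma] = p[\kappa[\sigma]]$, and the two closure rules follow from IH. In
  (2), the equivalence uses $\eta$ for \textsc{Fun}, part (1) for \textsc{Step}, and
  congruence and transitivity throughout. Weakening turns each rule into an instance of
  the same rule, with $\pi^\Xi$ under bindings $\Xi$. For \textsc{Step} this is part
  (1), and for the last rule it holds because a weakening of $u^\delta$ has the same
  form.
\end{proof}

\begin{lemma}[Determinism]\label{lem:det}
  If $t \rb w$ and $t \rb w'$, then $w = w'$. The same holds for $\rbn$.
\end{lemma}
\begin{proof}
  Call $\lambda x.t$, $\ze$, $\su n$ and $\bx c$ \emph{introductions}. They have no
  $\step$ step. In a $\beta$ redex, the function or scrutinee is an introduction, and
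  at most one $\beta$ rule applies, in one way. Hence $\step$ is deterministic. Next,
  if $t \rbn v$, then $t$ is not an introduction and has no step. This is an induction
  on the derivation: the function or scrutinee of $t$, if any, has no step, and it
  either is not an introduction or blocks the eliminator.

  It follows that the rules do not overlap. At function types, only \textsc{Fun}
  concludes $\rb$. At base types, \textsc{Step}, \textsc{Ne} and the rules for
  introductions exclude each other. For $\rbn$, the former of $t$ selects the rule,
  except for the last two rules, which exclude each other since a blocking term is an
  introduction. In every rule, $t$ determines the terms read back in the premises, so
  we conclude by induction on the first derivation.
\end{proof}

\section{Completeness and Soundness}\label{sec:proof}

In this section, we define the logical relation and show that it validates every
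equivalence rule.

\subsection{Gluing Model}

For $W \vdash_1 t : T$ and $a \in \intp T_W$, we define $t \sim a$ by recursion on $T$:
\begin{align*}
  t \sim a &\ :\Longleftrightarrow\ t \rb a \tag{$T$ a base type} \\
  t \sim f &\ :\Longleftrightarrow\ t[\pi]\ s \sim f(\pi,b)
    \text{ for all weakenings } \pi : W' \To W \text{ and all } s \sim b
    \text{ over } W' \tag{$T$ a function type}
\end{align*}
The definition does not mention layers, and it treats $\cont\Delta A$ just like $\Nat$.

\begin{lemma}\label{lem:closure}
  The relation $\sim$ has the following properties.
  \begin{itemize}
  \item \emph{Monotonicity:} if $t \sim a$, then $t[\pi] \sim a[\pi]$.
  \item \emph{Expansion:} if $t \step t'$ and $t' \sim a$, then $t \sim a$.
  \item \emph{Zigzag:} if $t \sim a$, $t' \sim a$ and $t' \sim a'$, then $t \sim a'$.
  \end{itemize}
\end{lemma}
\begin{proof}
  By induction on the type. At base types, these are Lemma~\ref{lem:stable},
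  \textsc{Step} and Lemma~\ref{lem:det}, respectively. At function types, take a
  weakening $\pi'$ and $s \sim b$. For monotonicity, the hypothesis at $\pi[\pi']$
  gives $t[\pi][\pi']\ s \sim a[\pi](\pi',b)$. For expansion, we have
  $t[\pi']\ s \step t'[\pi']\ s \sim a(\pi',b)$, and IH applies. For zigzag,
  instantiate all three hypotheses with $\pi'$ and $s \sim b$, and apply IH.
\end{proof}

\begin{lemma}[Reflection and reification]\label{lem:reify}
  If $t \rbn v$, then $t \sim \reflect v$. If $t \sim a$, then $t \rb \reify a$.
\end{lemma}
\begin{proof}
  By simultaneous induction on the type. At base types, use \textsc{Ne} and the
  definition of $\sim$. At function types, suppose first that $t \rbn v$ and $s \sim b$.
  Then $s \rb \reify b$ by IH, so $t[\pi]\ s \rbn v[\pi]\ (\reify b)$ by
  Lemma~\ref{lem:stable}, and IH gives $t[\pi]\ s \sim (\reflect v)(\pi,b)$. Suppose
  next that $t \sim a$. By IH, $x \sim \reflect x$, and hence
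  $t[\wk]\ x \sim a(\wk,\reflect x)$. Now IH and \textsc{Fun} give $t \rb \reify a$.
\end{proof}

\subsection{Semantic Judgments}

For a substitution $\xi = (\sigma;\delta) : W \To V$ and an environment
$e = (\sigma;\rho)$ with the \emph{same} global part, we write $\xi \sim e$ if
$\delta(x) \sim \rho(x)$ for all local variables $x$ of $V$. Nothing is required of
the code in $\sigma$.

\begin{definition}
  For $V \vdash_i t : T$ and $V \vdash_i t' : T$, we write $\vDash_i t \approx t'$ if
  \[
    t[\xi] \sim \intp{t'}^i e
    \qquad\text{for all $W$ and all $\xi \sim e$ over $W$ with $e$ of layer $i$.}
  \]
\end{definition}

The next lemma handles the bodies of eliminators, and later $\nbe$ itself.

\begin{lemma}[Binders]\label{lem:binders}
  Let $\vDash_i t \approx t'$ for terms over $V,\Xi$, where $\Xi$ has only local
  bindings if $i = 0$. If $\xi \sim e$ for $V$, with $e$ of layer $i$, then
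  $t[\xi^\Xi] \rb \nf^i_\Xi(t',e)$.
\end{lemma}
\begin{proof}
  We have $\xi^\Xi \sim e^\Xi$ by induction on $\Xi$, using monotonicity and
  $x \sim \reflect x$. Also, $e^\Xi$ is of layer $i$. So
  $t[\xi^\Xi] \sim \intp{t'}^i e^\Xi$, and we reify by Lemma~\ref{lem:reify}.
\end{proof}

\subsection{Semantic Rules}

\begin{lemma}[Congruence rules]\label{lem:cong}
  For $i = 0$ and $i = 1$, the relation $\vDash_i$ is a reflexive congruence on the
  terms of layer $i$.
\end{lemma}
\begin{proof}
  At each layer, reflexivity follows from congruence by induction on the term. We prove
  congruence first for $i = 0$ and then for $i = 1$, so in the second round we may use
  reflexivity at layer $0$. Fix $\xi \sim e$ over $W$, with $e$ of layer $i$ and global
  part $\sigma$. The immediate subterms on the left are assumed to be related by
  $\vDash_i$ to their primed counterparts on the right. We omit the superscript $i$.
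  \begin{itemize}[label=Case,leftmargin=3em]
  \item $x$, $\ze$, $\su n$ or $\bx c$. The first holds by $\xi \sim e$. The others are
    the readback rules for introductions; note that
    $(\bx c)[\xi] = \bx{(c[\sigma])} = \intp{\bx c}e$.

  \item $t\ s$. Instantiate $t[\xi] \sim \intp{t'}e$ with $\id$ and
    $s[\xi] \sim \intp{s'}e$.

  \item $\lambda x.t$. Take $\pi$ and $s \sim b$. By monotonicity,
    $(\xi[\pi], s/x) \sim (e[\pi], b/x)$. Hence
    \[
      (\lambda x.t)[\xi][\pi]\ s \ \step\ t[\xi[\pi], s/x]
      \ \sim\ \intp{t'}(e[\pi], b/x),
    \]
    and expansion applies.

  \item $u^\delta$ with $i = 0$. Here $\sigma(u)$ is a variable $u_0$, so
    $u^\delta[\xi] = u_0^{\delta[\xi]}$. Entrywise, $\delta[\xi] \sim \intp{\delta'}e$.
    Reification gives $u_0^{\delta[\xi]} \rbn u_0^{\,\reify(\intp{\delta'}e)}$, and
    reflection gives the goal.

  \item $u^\delta$ with $i = 1$. We have
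    $(\id;\delta[\xi]) \sim (\id;\intp{\delta'}e)$, and this environment is of layer
    $0$. Since $\sigma(u)$ is code, reflexivity at layer $0$ gives
    \[
      u^\delta[\xi] = \sigma(u)[\delta[\xi]]
      \ \sim\ \intp{\sigma(u)}^0(\id;\intp{\delta'}e) = \intp{u^{\delta'}}e.
    \]

  \item $K \cdot n$. Let $J := K[\xi]$ and $E(a) := \elim(K',e,a)$. The scrutinee has a
    base type, so $n[\xi] \rb \intp{n'}e$. It therefore suffices to show, for all $m$
    and $a$ of that type over $W$, that
    \[
      m \rb a \quad\text{implies}\quad J \cdot m \sim E(a).
    \]
    We use induction on the derivation of $m \rb a$.
    \begin{itemize}[label=Subcase,leftmargin=4.5em]
    \item $m \step m_0$ and $m_0 \rb a$. Then $J \cdot m \step J \cdot m_0$. Use IH and
      expansion.
    \item $m \rbn a$, or $m = a$ blocks $J$. Lemma~\ref{lem:binders}, applied to each
      body, gives $J \rb \nf(K',e)$. So $J \cdot m \rbn \nf(K',e) \cdot a$, and
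      reflection gives the goal.
    \item $m = a = \ze$ and $K = \rec(s, x\,y.r)$. Then
      $J \cdot m \step s[\xi] \sim \intp{s'}e = E(a)$. Use expansion.
    \item $m = \su m_0$ and $a = \su w$ with $m_0 \rb w$, and $K = \rec(s, x\,y.r)$.
      Then $m_0 \sim w$, and $J \cdot m_0 \sim E(w)$ by IH. Expansion applies to
      \[
        J \cdot m \ \step\ r[\xi, m_0/x, (J \cdot m_0)/y]
        \ \sim\ \intp{r'}(e, w/x, E(w)/y) = E(a).
      \]
    \item $m = a = \bx{(p[\kappa])}$ and $K = \cas_P(t_p)_p$ with $p \in P$. Here
      $i = 1$ and $(\xi,\kappa) \sim (e,\kappa)$. Expansion applies to
      \[
        J \cdot m \ \step\ t_p[\xi,\kappa] \ \sim\ \intp{t'_p}(e,\kappa) = E(a).
        \qedhere
      \]
    \end{itemize}
  \end{itemize}
\end{proof}

\begin{lemma}[PER rules]\label{lem:per}
  The relation $\vDash_1$ is symmetric and transitive.
\end{lemma}
\begin{proof}
  Fix $\xi \sim e$. If $\vDash_1 t \approx t'$, then with reflexivity we have
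  \[
    t'[\xi] \sim \intp{t'}^1 e, \qquad t[\xi] \sim \intp{t'}^1 e, \qquad
    t[\xi] \sim \intp t^1 e,
  \]
  and zigzag gives $t'[\xi] \sim \intp t^1 e$. If also $\vDash_1 t' \approx t''$, then
  \[
    t[\xi] \sim \intp{t'}^1 e, \qquad t'[\xi] \sim \intp{t'}^1 e, \qquad
    t'[\xi] \sim \intp{t''}^1 e,
  \]
  and zigzag gives $t[\xi] \sim \intp{t''}^1 e$.
\end{proof}

\begin{lemma}[$\beta$ and $\eta$ rules]\label{lem:beta}
  If $t \triangleright t'$, then $\vDash_1 t \approx t'$. If $t$ has a function type,
  then $\vDash_1 (\lambda x.t[\wk]\ x) \approx t$.
\end{lemma}
\begin{proof}
  Fix $\xi \sim e$. For $\beta$, Lemma~\ref{lem:stable} and reflexivity give
  $t[\xi] \step t'[\xi] \sim \intp{t'}^1 e$. For $\eta$, take $\pi$ and $s \sim b$.
  Reflexivity gives
  $(\lambda x.t[\wk]\ x)[\xi][\pi]\ s \step t[\xi][\pi]\ s \sim (\intp t^1 e)(\pi,b)$.
  In both cases, expansion applies.
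\end{proof}

\subsection{Fundamental Theorem}

\begin{theorem}[Fundamental]\label{thm:fund}
  If $t \approx t'$, then $\vDash_1 t \approx t'$ and $t \rb \nbe(t')$.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:cong}, \ref{lem:per} and~\ref{lem:beta}, $\vDash_1$ is an
  equivalence relation and a congruence, and it contains the $\beta$ and $\eta$ rules.
  Since $\approx$ is the least such relation, $\vDash_1 t \approx t'$. Let $W$ be the
  context of $t$. Apply Lemma~\ref{lem:binders} with $\Xi = W$ and with $V$, $\xi$ and
  $e$ empty. Then $\xi^W$ is the identity substitution, so
  $t \rb \nf^1_W(t',\emptyset) = \nbe(t')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
  From $t \approx t$ and $t \approx t'$, Theorem~\ref{thm:fund} gives $t \rb \nbe(t)$
  and $t \rb \nbe(t')$. The two outputs are equal by Lemma~\ref{lem:det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
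  Theorem~\ref{thm:fund} gives $t \rb \nbe(t)$, so $t \approx \nbe(t)$ by
  Lemma~\ref{lem:stable}.
\end{proof}

The two smaller systems of \citep{hp23} are covered by deleting cases. Removing $\rec$
and its pattern gives the theorems of their Sec.~5. Also removing $\PM$, and keeping
every $\Delta$ in a contextual type or global binding empty, gives those of their
Sec.~3.

\end{document}
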